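\documentclass[final]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}

\title[Market Selection among Many Traders]{Market Selection among Many Traders \\
\large Who Survives When Everyone Is Wrong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
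We determine which traders survive in two standard models of market selection: the repeated prediction market with fractional Kelly bettors, and the stock market with fixed-mix investors. The number of traders is arbitrary, and none of them needs to hold correct beliefs. With two assets and any common betting or consumption rate, a trader generically survives if and only if she can invade each of her neighbors in the order of beliefs. With any number of assets, almost every profile of beliefs, and small rates, the survivors form the support of the solution of an explicit convex program. All other traders vanish exponentially fast from every initial condition, and we compute the leading order of the exponents. For prediction markets with a common fraction, the survivors are the vertices of the Delaunay simplex of beliefs that contains the truth, when there is one. An example shows that for large fractions the set of survivors can be random.
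\end{abstract}

\maketitle

\section{Introduction}

The market selection hypothesis asserts that trading moves wealth to those with the best forecasts, so that prices end up reflecting their beliefs. To make this a mathematical question, suppose $N$ traders repeatedly invest in $K$ assets, each according to a fixed belief $b_i$, and let $X_i(t)$ be the share of total wealth held by trader $i$ at time $t$. Then $X(t)$ is a Markov chain on a simplex whose faces are invariant. The problem is to decide, from the beliefs and the law of the payoffs, which coordinates tend to zero. We treat the following settings.

\textit{Prediction markets} (see \cite{BLP,KPSS,BG17,BG19,DM}), where each trader stakes a fraction of her wealth in every round, following the fractional Kelly rule.

\textit{Stock markets} (see \cite{EHS06,EHS08,BDG}), where assets are long-lived and pay dividends, and each trader consumes a fraction of her wealth and rebalances the rest to fixed proportions.

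The recursion for prediction markets is also the Soft-Bayes algorithm of online learning \cite{OLL}, and it is the lottery model of ecology \cite{CW} with normalized fecundities. In all cases we write $c$ for the scale of the fractions.

\subsection{A Brief Summary of Earlier Work}
Two cases are classical. If the traders stake everything on Arrow securities, the belief closest to the truth in relative entropy takes the whole market \cite{BE}. If one investor in the stock market holds the assets in proportion to their true expected dividends, then under a non-redundancy condition she drives out all other fixed-mix investors \cite{EHS08}.

When $c<1$ and everyone is wrong, several traders may survive. Kets, Pennock, Sethi and Shah \cite{KPSS} found this for bets on a binary event, and observed that it makes prices more accurate. Bottazzi and Giachini \cite{BG17,BG19} gave conditions for more than one trader to survive and analyzed the market with two traders, including its diffusion approximation. Dindo and Massari \cite{DM} showed that, when traders mix their beliefs with prices, prices can be more accurate than every individual belief. For the stock market, Bottazzi, Dindo and Giachini \cite{BDG} gave sufficient conditions for a trader or a group to survive or dominate, and showed that coexistence is not exceptional.

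To our knowledge, these works leave open the problem of identifying the survivors in a general population. The theory of stochastic persistence \cite{SBA,Benaim,HN} does not answer it directly. Its criteria involve growth rates averaged against invariant measures on the faces of the simplex, and these measures are not explicit once two traders are present.

\subsection{Our Results}
For two assets we solve the problem for every $N$ and every $c\in(0,1)$, apart from ties (Theorem~\ref{two}). For any number of assets we solve it for small $c$ and almost every profile of beliefs (Theorems~\ref{main} and \ref{generic}). In that regime the market carries out two optimizations in succession. It first moves the price to the mixture $p^*$ of the beliefs that is closest to the truth. Then, among all mixtures producing $p^*$, it picks the one that minimizes an explicit convex function $\Psi$.

The second step has some unexpected consequences. The most accurate trader can be ruined by three less accurate ones. Also, a stock market with three assets can robustly support five traders, while a prediction market with three assets generically supports at most three when $c$ is small.

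We do not classify the survivors when $K\ge3$ and $c$ is large. In that range there is in general no deterministic answer: Theorem~\ref{luck} gives an open set of prediction markets in which chance decides who is ruined. Throughout, the payoffs are independent and identically distributed.

\subsection{Our Method}
In one step $\log X_i$ changes by $cy_i-\frac12c^2y_i^2+O(c^3)$, where the excess return $y_i$ is an affine function of the belief $b_i$ (we take equal fractions here). The first term controls the price. If the truth lies in the convex hull of the beliefs and $N>K$, its mean vanishes on a whole polytope $P$ of wealth distributions, so selection within $P$ is left to the second term. The difficulty is that the price fluctuates by about $\sqrt c$, which lets the first term swamp the second. Moreover, survival concerns infinite times and arbitrarily small shares, so an approximation on bounded time intervals cannot decide it.

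We remove the first term exactly. Let $w^*$ be the predicted limit and consider
\[
\KL(w^*\,|\,x)-\min_{v\in P}\KL(v\,|\,x),
\]
where $\KL$ is relative entropy. This function is unchanged when an affine function of $b_i$ is added to $\log x_i$. Its increments are therefore $O(c^2)$, uniformly up to the boundary of the simplex, and near $P$ the convexity of $\Psi$ gives its drift a sign. Adding a multiple of order $c$ of a Lyapunov function for the price yields a drift inequality on the entire open simplex.

Several ingredients are borrowed. Weighted sums of logarithms, whose drift is estimated along time averages, are the average Lyapunov functions of Hofbauer \cite{Hofbauer}. They are used to prove stochastic persistence in \cite{SBA,Benaim}, and extinction in \cite{HN,FS}. Relative entropy is a standard tool for these markets \cite{AEHX,OLL}, and the minimizer $v$ above is Csisz\'ar's I-projection \cite{Csiszar}. Extracting a slow drift along a manifold of equilibria by means of functions that the fast motion preserves goes back to Katzenberger \cite{Katz}; see \cite{LWA} for its use with stochastic gradient descent. The description of Delaunay simplices by a linear program is classical \cite{Rajan}.

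\subsection{Organization of Paper}
Section~\ref{notation} defines the markets and the convex program, and Section~\ref{results} states the results. Section~\ref{facts} collects three elementary drift estimates. The main theorem is proved in Section~\ref{main-proof}, and its hypothesis is shown to be generic in Section~\ref{genericity}. Section~\ref{two-assets} treats two assets. Section~\ref{examples} contains the examples.

\section{Notation and Assumptions}\label{notation}

Let $\Delta_n$ be the set of probability vectors in $\R^n$, let $\Delta_n^\circ$ consist of those with positive coordinates, and let $e_1,\dots,e_n$ be the vertices. We write $|\cdot|$ for the Euclidean norm and $\KL(v\,|\,x)=\sum_iv_i\log(v_i/x_i)$. Fix $K\ge2$ and beliefs $b_1,\dots,b_N\in\Delta_K^\circ$. The relative payoffs of the assets are i.i.d.\ copies $R(1),R(2),\dots$ of a random vector $R\in\Delta_K$. The following is assumed everywhere.

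\begin{ass}\label{as1}
$R$ is not almost surely constant, and $\pi\coloneqq\E R$ belongs to $\Delta_K^\circ$.
\end{ass}

We call $\pi$ the truth. The assets are \emph{Arrow securities} if $R=e_k$ with probability $\pi_k$. The initial state $X(0)$ is always a deterministic point of $\Delta_N^\circ$. A prime marks the value of a quantity one step later.

\subsection{Two Markets}
In the \emph{prediction market}, trader $i$ stakes the fraction $c\kappa_i$ of her wealth, where $c\in(0,1)$ and $\kappa_i\in(0,1]$, and splits the stake according to $b_i$. The part $R_k$ of the pool is divided among the backers of asset $k$. Given wealth shares $x\in\Delta_N$, define the market weights and the price by
\[
w_i=w_i(x)=\frac{\kappa_ix_i}{\sum_l\kappa_lx_l},\qquad p=p(w)=\sum_iw_ib_i .
\]
Then
\begin{equation}\label{prediction}
x_i'=x_i\Big(1-c\kappa_i+c\kappa_i\sum_k\frac{b_{ik}R_k}{p_k}\Big).
\end{equation}
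The map $x\mapsto w(x)$ is a homeomorphism of $\Delta_N$ that preserves supports. We denote its inverse by $\hat x$.

In the \emph{stock market}, every trader consumes the fraction $c$ of her wealth and invests the rest according to $b_i$. Here we set $\kappa_i=1$, so that $w=x$. Trader $i$ owns the part $x_ib_{ik}/p_k$ of asset $k$, and she receives its dividend and its resale value. This gives the implicit equation of \cite{EHS08},
\begin{equation}\label{stock}
x_i'=x_i\sum_k\frac{b_{ik}\big((1-c)p_k'+cR_k\big)}{p_k},\qquad p'=\sum_ix_i'b_i .
\end{equation}

To put both markets in one form, let
\[
D(w)=\diag p,\qquad M(w)=\sum_iw_i(b_i-p)(b_i-p)^\top .
\]
For $u\in\R^K$ we have
\[
u^\top(D-M)u=\sum_iw_i\Big(\sum_kb_{ik}u_k^2-(b_i\cdot u)^2\Big)+(p\cdot u)^2 .
\]
The sum vanishes only for constant $u$, so $D-M$ is positive definite. Hence $0\le M\le D\le \mathrm{Id}$, and
\[
A_\theta(w)\coloneqq(D-\theta M)^{-1}
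\]
is positive definite and smooth on the compact set of all $(\theta,w)\in[0,1]\times\Delta_N$.

Let $\vartheta=0$ for the prediction market and $\vartheta=1$ for the stock market. From now on $\theta=\vartheta(1-c)$.

\begin{lem}
In both markets,
\begin{equation}\label{dynamics}
x_i'=x_i(1+c\kappa_iy_i),\qquad y_i=(b_i-p)\cdot z,\qquad z=A_\theta(w)(R-p).
\end{equation}
In the stock market, $p'-p=cMz$.
\end{lem}

\begin{proof}
For \eqref{prediction}, note that $(b_i-p)^\top D^{-1}(R-p)=\sum_kb_{ik}R_k/p_k-1$.

Summing \eqref{stock} over $i$ shows that $\sum_ix_i'=1$. Thus the vector $\zeta=D^{-1}\big((1-c)(p'-p)+c(R-p)\big)$ satisfies $p\cdot\zeta=0$, and \eqref{stock} reads $x_i'=x_i(1+(b_i-p)\cdot\zeta)$. Multiplying by $b_i$ and summing gives $p'-p=M\zeta$. Therefore $(D-(1-c)M)\zeta=c(R-p)$, that is, $\zeta=cz$. Reversing the steps shows that \eqref{dynamics} solves \eqref{stock}.
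\end{proof}

We write $w(t)$ and $p(t)$ for the weights and the price at the state $X(t)$. For a function $f$ on $\Delta_N^\circ$, its \emph{drift} is $\LL f(x)=\E f(x')-f(x)$.

\begin{deff}
Trader $i$ \emph{vanishes} if $\limsup_{t\to\infty} t^{-1}\log X_i(t)<0$ almost surely. She \emph{persists} if $\sup_t\E[X_i(t)^{-\eta}]<\infty$ for some $\eta>0$.
\end{deff}

\begin{rem}\label{persist}
If trader $i$ persists, then almost surely $\limsup_tX_i(t)>0$ by Fatou's lemma, which is survival in the usual sense. Also $t^{-1}\log X_i(t)\to0$ almost surely, by Markov's inequality and the Borel--Cantelli lemma.
\end{rem}

\subsection{The Selection Problem}
Let $\BB=\conv\{b_1,\dots,b_N\}$, and let $p^*$ be the unique maximizer on $\BB$ of the strictly concave function $\Phi(p)=\sum_k\pi_k\log p_k$. Thus $p^*=\pi$ exactly when $\pi\in\BB$. Put
\[
P=\{w\in\Delta_N: p(w)=p^*\},\qquad \gamma_j=1-\sum_k\frac{\pi_kb_{jk}}{p^*_k}.
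\]
Optimality of $p^*$ gives $\gamma_j\ge0$. Moreover $\sum_jw_j\gamma_j=0$ for $w\in P$, so $\gamma_j=0$ on the support of every $w\in P$.

Let $a_i=b_i-p^*$, $D_*=\diag p^*$ and $\Sigma=\E[(R-p^*)(R-p^*)^\top]$. For $w\in P$ define
\begin{equation}\label{Psi}
\Psi(w)=\begin{cases}
\displaystyle\sum_iw_i\kappa_i\,a_i^\top D_*^{-1}\Sigma D_*^{-1}a_i&\text{in the prediction market,}\\[2mm]
\displaystyle\tr\Big[\Sigma\Big(D_*-\sum_iw_ia_ia_i^\top\Big)^{-1}\Big]&\text{in the stock market.}
\end{cases}
\end{equation}
The first function is linear. The second is convex, because $u^\top G^{-1}u=\max_\zeta(2\zeta\cdot u-\zeta^\top G\zeta)$ for positive definite $G$. For $w\in\Delta_N$ set
\[
q_i(w)=\kappa_i\,\E\Big[\big((b_i-p)^\top A_\vartheta(w)(R-p)\big)^2\Big].
\]
Differentiating \eqref{Psi} shows that $\partial_i\Psi=q_i$ on $P$. By convexity,
\begin{equation}\label{convex}
\Psi(v)\ge\Psi(w)+(v-w)\cdot q(w)\qquad\text{for all }v,w\in P.
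\end{equation}

Fix a minimizer $w^*$ of $\Psi$ on $P$, and let $I$ be its support. If $d\in\R^N$ is supported in $I$ and $\sum_id_ib_i=0$, then $w^*+sd\in P$ for small $|s|$, so $d\cdot q(w^*)=0$. Consequently there is $\lambda\in\R^K$ with
\begin{equation}\label{lagrange}
q_i(w^*)=\lambda\cdot b_i\qquad\text{for all }i\in I.
\end{equation}
If $b_j$ lies in the linear span of $\{b_i:i\in I\}$, the number
\[
\delta_j=q_j(w^*)-\lambda\cdot b_j
\]
does not depend on the choice of $\lambda$. None of these objects depends on $c$.

\begin{ass}\label{as2}
The minimizer $w^*$ is unique, and each $j\notin I$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\gamma_j>0$.
\item $b_j$ lies in the span of $\{b_i:i\in I\}$, and $\delta_j>0$.
\end{enumerate}
\end{ass}

\section{Main Results}\label{results}

The main theorem says that, for small $c$, the set $I$ is exactly the set of survivors. For $j\notin I$ put $\alpha_j=c\kappa_j\gamma_j$ in case (a), and $\alpha_j=\frac12c^2\kappa_j\delta_j$ in case (b).

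\begin{thm}\label{main}
Consider either market under Assumption~\ref{as2}. For every $\epsilon\in(0,1)$ there is $c_0>0$ such that the following hold for all $c<c_0$ and all $X(0)\in\Delta_N^\circ$.
\begin{enumerate}[label=(\roman*)]
\item Every $i\in I$ persists. In fact $\sup_t\E[X_i(t)^{-1}]<\infty$.
\item Every $j\notin I$ vanishes. Almost surely, all limit points of $t^{-1}\log X_j(t)$ lie within $\epsilon\alpha_j$ of $-\alpha_j$.
\item Almost surely, $\displaystyle\limsup_{T\to\infty}\frac1T\sum_{t<T}|w(t)-w^*|\le\epsilon$.
\end{enumerate}
\end{thm}

\begin{thm}\label{generic}
Fix the market, the law of $R$ and the numbers $\kappa_i$. Then Assumption~\ref{as2} holds for Lebesgue almost every $(b_1,\dots,b_N)\in(\Delta_K^\circ)^N$. Whenever it holds, $|I|\le K$ in the prediction market and $|I|\le\frac12K(K+1)-1$ in the stock market.
\end{thm}

In the most studied case the set $I$ has a geometric description. Equip the hyperplane $\{\sum_kb_k=1\}$ with the distance given by $\|u\|_\pi^2=\sum_ku_k^2/\pi_k$. A simplex spanned by $K$ affinely independent beliefs is a \emph{Delaunay simplex} if all other beliefs lie strictly outside its circumscribed sphere.

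\begin{cor}\label{delaunay}
Consider the prediction market with Arrow securities and $\kappa_i\equiv1$. For almost every profile of beliefs with $\pi\in\BB$, exactly one Delaunay simplex contains $\pi$. For all sufficiently small $c$, the traders at its vertices persist and all others vanish.
\end{cor}

Next we describe the accuracy of prices.

\begin{thm}\label{price}
In either market, for arbitrary beliefs, there is $C$ such that for all small $c$ and all $X(0)\in\Delta_N^\circ$, almost surely
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}|p(t)-p^*|^2\le Cc .
\]
Suppose in addition that Assumption~\ref{as2} holds and $\pi\in\BB$. Given $\epsilon>0$, for all small $c$ almost surely every limit point of
\[
\frac1{cT}\sum_{t<T}(p(t)-\pi)^\top A_\theta(w(t))\,(p(t)-\pi)
\]
lies within $\epsilon$ of $\frac12\,w^*\cdot q(w^*)$.
\end{thm}

\begin{rem}
For the prediction market with a common fraction, the first assertion can also be derived from the regret bounds of \cite{OLL}. In that market the second assertion says that the average of $\sum_k(p_k-\pi_k)^2/p_k$ is $\frac c2\min_P\Psi+o(c)$. So, to first order, the survivors are the group of traders that produces the most accurate prices.
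\end{rem}

With two assets, $c$ need not be small. In both markets, when $\kappa_i\equiv1$, the growth rate of a negligible trader $i$ in a market owned by trader $j$ is
\[
r(i\,|\,j)=\E\log\Big(1-c+c\sum_k\frac{b_{ik}R_k}{b_{jk}}\Big).
\]

\begin{thm}\label{two}
Consider either market with $K=2$, $\kappa_i\equiv1$, any $c\in(0,1)$ and any $X(0)\in\Delta_N^\circ$. Suppose that $b_{11}<b_{21}<\dots<b_{N1}$, and call $i$ and $j$ neighbors if $|i-j|=1$.
\begin{enumerate}[label=(\roman*)]
\item If $r(i\,|\,j)<0$ for some neighbor $j$ of $i$, then $i$ vanishes.
\item If $r(i\,|\,j)>0$ for every neighbor $j$ of $i$, then $i$ persists.
\item Any two persistent traders are neighbors. In particular, at most two traders persist.
\end{enumerate}
\end{thm}

Since $r(i\,|\,j)$ is strictly concave in $b_i$, the ties $r(i\,|\,j)=0$ with $i\ne j$ occur only for a null set of beliefs. Our last result shows that no such classification is possible for all $K$ and $c$.

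\begin{thm}\label{luck}
Consider the prediction market with four equally likely Arrow securities, $N=4$ and $\kappa_i\equiv1$. For every $c<1$ close enough to $1$, there is a nonempty open set of belief profiles with the following property. From every $X(0)\in\Delta_4^\circ$, each of the events $\{X_1(t)+X_2(t)\to0\}$ and $\{X_3(t)+X_4(t)\to0\}$ has positive probability.
\end{thm}

\section{General Facts}\label{facts}

The following estimates are standard, and the third is a simple case of Hajek's theorem \cite{Hajek}.

\begin{lem}\label{drift}
Let $(Y_t)$ be a real process adapted to $(\mathcal F_t)$, with $Y_0$ deterministic and $|Y_{t+1}-Y_t|\le B$. Put $d_t=\E[Y_{t+1}-Y_t\mid\mathcal F_t]$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $Y_T=\sum_{t<T}d_t+o(T)$.
\item Let $s\in\R$. Suppose that almost surely, for all large $t$, the inequality $Y_t>st$ implies $d_t\le s$. Then $\limsup_TY_T/T\le s$ almost surely.
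\item Let $0<\eta\le B$ and $y_0\in\R$. If $d_t\le-\eta$ whenever $Y_t>y_0$, then $\sup_t\E\exp\big(\eta Y_t/(2B^2)\big)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The martingale $m_T=Y_T-Y_0-\sum_{t<T}d_t$ has bounded increments, so $m_T=o(T)$ almost surely. This proves (i).

For (ii), let the implication hold from the random time $t_0$ on, and put $\tilde Y_t=Y_t-st$. If $T\ge t_0$ and $\tilde Y_T>0$, let $\tau\ge t_0$ be the smallest time such that $\tilde Y>0$ on $[\tau,T]$. Then $\tilde Y_\tau\le\max(\tilde Y_{t_0},B+|s|)$ and $\tilde Y_T\le\tilde Y_\tau+2\max_{t\le T}|m_t|=o(T)$.

For (iii), let $\beta=\eta/(2B^2)$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
\E e^{\beta Y_{t+1}}\le(1-\beta\eta/2)\,\E e^{\beta Y_t}+e^{\beta(y_0+B)},
\]
and the claim follows by induction.
\end{proof}

\section{Proof of Main Theorem}\label{main-proof}

In this section, $C$ and the constants in $O(\cdot)$ depend only on the beliefs, the numbers $\kappa_i$ and the law of $R$. In particular they are uniform in $x\in\Delta_N^\circ$, in the value of $R$, and in $c$. The $y_i$ in \eqref{dynamics} are uniformly bounded, and we take $c$ so small that $c|y_i|\le\frac12$.

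We work in the coordinates $u_i(x)=\kappa_i^{-1}\log x_i$. By \eqref{dynamics}, Taylor's formula and $A_\theta=A_\vartheta+O(c)$,
\begin{equation}\label{expansion}
u_i'-u_i=cy_i+\xi_i,\qquad \xi_i=O(c^2),\qquad \E\xi_i=-\tfrac12c^2q_i(w)+O(c^3).
\end{equation}
For $v\in\Delta_N$ let $S(v)=\sum_iv_i/\kappa_i\ge1$, so that $\hat x_i(v)=v_i/(\kappa_iS(v))$. Define
\[
\Ent(v)=\sum_i\frac{v_i}{\kappa_i}\log\hat x_i(v),\qquad
\HH(v,x)=\Ent(v)-v\cdot u(x)=S(v)\KL(\hat x(v)\,|\,x)\ge0 .
\]
When $\kappa_i\equiv1$, this is just $\HH(v,x)=\KL(v\,|\,x)$.

\subsection{A Lyapunov Function for the Price}
Let $F(x)=\Phi(p^*)-\Phi(p)$ and $\underline\pi=\min_k\pi_k$. The Hessian of $\Phi$ is at most $-\underline\pi\,\mathrm{Id}$ on $\BB$, and $p^*$ is the maximizer there. Hence
\begin{equation}\label{F-quadratic}
F(x)\ge\tfrac12\underline\pi\,|p-p^*|^2 .
\end{equation}
Let $\bar A$ be the largest operator norm of $A_s(w)$ over $(s,w)\in[0,1]\times\Delta_N$, and put $\beta=\bar A^2/\underline\pi$. Define
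\[
V_1(x)=\HH(w^*,x)+\vartheta\beta F(x)\ge0 .
\]
The next lemma does not use Assumption~\ref{as2}.

\begin{lem}\label{V1}
The increments of $V_1$ are $O(c)$, and $\LL V_1\le-\frac12cF+Cc^2$.
\end{lem}

\begin{proof}
The bound on the increments follows from \eqref{expansion} and $p'-p=O(c)$. Let $g=D^{-1}(\pi-p)$ and $\bar z=\E z=A_\theta Dg$. Since $(D-\theta M)(\bar z-g)=\theta Mg$, we have
\[
\bar z=g+\theta A_\theta Mg .
\]
Because $\sum_iw_i^*y_i=(p^*-p)\cdot z$, equation \eqref{expansion} gives
\begin{equation}\label{drift-H}
\LL\HH(w^*,\cdot)(x)=-c\,(p^*-p)\cdot\bar z+\tfrac12c^2\,w^*\cdot q(w)+O(c^3).
\end{equation}
The gradient of $\Phi$ at $p$ is $g+(1,\dots,1)$, so concavity gives $(p^*-p)\cdot g\ge F$. In the prediction market $\bar z=g$, and the lemma follows.

In the stock market, Young's inequality and \eqref{F-quadratic} give
\[
|(p^*-p)^\top A_\theta Mg|\le\tfrac14\underline\pi|p-p^*|^2+\beta|Mg|^2\le\tfrac12F+\beta|Mg|^2 .
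\]
Hence $\LL\HH(w^*,\cdot)\le-\frac12cF+c\beta|Mg|^2+Cc^2$. On the other hand, $p'-p=cMz$ has coordinates summing to zero, so
\[
\LL F=-c\,g^\top M\bar z+O(c^2)=-c\big(g^\top Mg+\theta g^\top MA_\theta Mg\big)+O(c^2)\le-c|Mg|^2+Cc^2 .
\]
The last step uses $M^2\le M$. We multiply this estimate by $\beta$ and add it to the previous one.
\end{proof}

\subsection{Removing the First Order}
Define
\[
V_2(x)=\HH(w^*,x)-\min_{v\in P}\HH(v,x),\qquad\text{so that}\qquad 0\le V_2\le\HH(w^*,\cdot).
\]

\begin{lem}\label{V2}
For every $x\in\Delta_N^\circ$ the minimum is attained at a unique point $v(x)\in P$. The increments of $V_2$ are $O(c^2)$, and
\[
\LL V_2(x)=-\tfrac12c^2\Lambda(x)+O(c^3),\qquad\text{where}\quad\Lambda(x)=(v(x)-w^*)\cdot q(w(x)).
\]
\end{lem}

\begin{proof}
We first check that $\Ent$ is $1$-strongly convex on $\Delta_N$. Let $v\in\Delta_N^\circ$ and $\sum_id_i=0$, and put $\ell=S(v)^{-1}\sum_id_i/\kappa_i$. The second derivative of $\Ent$ at $v$ in the direction $d$ is
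\[
\sum_i\frac{d_i^2}{\kappa_iv_i}-\ell^2S(v)=\sum_i\frac{(d_i-\ell v_i)^2}{\kappa_iv_i}\ge\sum_i\frac{(d_i-\ell v_i)^2}{v_i}=\sum_i\frac{d_i^2}{v_i}+\ell^2\ge|d|^2 .
\]
Strong convexity extends to the closed simplex by continuity.

For $u\in\R^N$ put
\[
G(u)=\max_{v\in P}\big[(v-w^*)\cdot u-\Ent(v)+\Ent(w^*)\big],
\]
so that $V_2(x)=G(u(x))$. By strong convexity the maximizer $v_u$ is unique, and at any $v\in P$ the bracket is at most $G(u)-\frac12|v-v_u|^2$. It follows that
\begin{equation}\label{smooth}
0\le G(u+\xi)-G(u)-(v_u-w^*)\cdot\xi\le\tfrac12|\xi|^2\qquad\text{for all }u,\xi\in\R^N .
\end{equation}

Every $v\in P$ satisfies $v\cdot y=(p^*-p)\cdot z$, so $(v-w^*)\cdot y=0$. Therefore
\[
V_2(x')=G(u+cy+\xi)=G(u+\xi).
\]
By \eqref{smooth}, $V_2(x')-V_2(x)=(v(x)-w^*)\cdot\xi+O(c^4)$. Both claims now follow from \eqref{expansion}.
\end{proof}

\subsection{Combining the Two Functions}
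From here on Assumption~\ref{as2} is in force. The function $\Lambda$ is bounded, but it may be negative when the price is far from $p^*$. A large multiple of $F$ makes up for this.

\begin{lem}\label{matching}
For every $\epsilon>0$ there are $\sigma>0$ and $L\ge1$, independent of $c$, such that
\[
\Lambda(x)+LF(x)\ge\sigma\big(|w(x)-w^*|-\epsilon\big)\qquad\text{for all }x\in\Delta_N^\circ .
\]
\end{lem}

\begin{proof}
Since $P$ is compact and $w^*$ is the unique minimizer, we can choose $\sigma>0$ with
\begin{equation}\label{gap}
\Psi(w)-\Psi(w^*)>\sigma(|w-w^*|-\epsilon)\qquad\text{for all }w\in P.
\end{equation}
Suppose that for each $n$ the claim with $L=n$ fails at some $x_n$. Then $F(x_n)\to0$. Along a subsequence, $x_n$ converges to some $x\in\Delta_N$, and $w\coloneqq w(x)$ lies in $P$ by \eqref{F-quadratic}.

The point $x$ may lie on the boundary. In any case,
\[
\KL\big(\hat x(v(x_n))\,|\,x_n\big)\le\HH(v(x_n),x_n)\le\HH(w,x_n)=S(w)\KL(x\,|\,x_n)\to0 .
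\]
By Pinsker's inequality $\hat x(v(x_n))\to x$, and so $v(x_n)\to w$. Passing to the limit and using $F\ge0$, we find
\[
(w-w^*)\cdot q(w)\le\sigma(|w-w^*|-\epsilon).
\]
By \eqref{convex} the left side is at least $\Psi(w)-\Psi(w^*)$. This contradicts \eqref{gap}.
\end{proof}

\begin{cor}\label{foster}
Let $\epsilon>0$, take $\sigma$ and $L$ from Lemma~\ref{matching}, and set $V=c^{-2}V_2+c^{-1}LV_1$. The increments of $V$ are bounded by a constant independent of $c$, and for all small $c$,
\[
\LL V(x)\le-\tfrac12\sigma\big(|w(x)-w^*|-2\epsilon\big)\qquad\text{for all }x\in\Delta_N^\circ .
\]
\end{cor}

\begin{proof}
By Lemmas~\ref{V1} and \ref{V2}, the increments are at most $CL$ in absolute value, and $\LL V\le-\frac12(\Lambda+LF)+CLc$. Apply Lemma~\ref{matching} and require $CLc\le\frac12\sigma\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix $\epsilon>0$ with $3\epsilon<\min_{i\in I}w_i^*$, and let $V$ be as in Corollary~\ref{foster}. We prove the theorem with errors $C\epsilon$ in place of $\epsilon$, which suffices. None of the conditions that we impose on $c$ involves $X(0)$.

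\begin{proof}[Proof of (iii)]
Since $V\ge0$, Lemma~\ref{drift}(i) gives $\liminf_TT^{-1}\sum_{t<T}\LL V(X(t))\ge0$. By Corollary~\ref{foster}, almost surely
\begin{equation}\label{average}
\limsup_{T\to\infty}\frac1T\sum_{t<T}|w(t)-w^*|\le2\epsilon .
\end{equation}
\end{proof}

\begin{proof}[Proof of (i)]
On the set $\{|w(x)-w^*|\le3\epsilon\}$, the coordinates $x_i$ with $i\in I$ are bounded away from zero. Hence $\HH(w^*,\cdot)$ is bounded there, and $V\le y_0$ there for some $y_0=y_0(c)$. Outside this set, $\LL V\le-\frac12\sigma\epsilon$. Lemma~\ref{drift}(iii) gives $\eta>0$, independent of $c$, such that $\sup_t\E e^{\eta V(X(t))}<\infty$.

All coordinates of $u(x)$ are nonpositive and $\kappa_i\le1$. So for $i\in I$,
\[
V(x)\ge c^{-1}L\,\HH(w^*,x)\ge c^{-1}L\big(\Ent(w^*)-w_i^*\log x_i\big).
\]
Thus $\sup_t\E\big[X_i(t)^{-\eta Lw_i^*/c}\big]<\infty$. For small $c$ we have $\eta Lw_i^*/c\ge1$.
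\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{average}, for a Lipschitz function $f$ on $\Delta_N$, all limit points of $T^{-1}\sum_{t<T}f(w(t))$ lie within $2\epsilon\operatorname{Lip}(f)$ of $f(w^*)$. We assume $c\le\epsilon$.

In case (a), \eqref{expansion} gives $\LL u_j=cf_j(w)+O(c^2)$, where
\[
f_j(w)=(b_j-p)^\top A_\vartheta(w)(\pi-p).
\]
Let $g^*=D_*^{-1}(\pi-p^*)$, so that $a_i\cdot g^*=-\gamma_i$ for all $i$. Since $\gamma_i=0$ on $I$, we have $M(w^*)g^*=0$. Hence $A_\vartheta(w^*)(\pi-p^*)=g^*$ and $f_j(w^*)=-\gamma_j$. By Lemma~\ref{drift}(i), all limit points of $u_j(X(t))/t$ are $-c(\gamma_j+O(\epsilon))$.

In case (b), write $b_j=\sum_{i\in I}\nu_ib_i$. Summing coordinates gives $\sum_i\nu_i=1$, and therefore $y_j=\sum_i\nu_iy_i$. So the first-order terms cancel in the increments of $Z=u_j-\sum_{i\in I}\nu_iu_i$, and
\[
\LL Z=-\tfrac12c^2\Big(q_j(w)-\sum_{i\in I}\nu_iq_i(w)\Big)+O(c^3).
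\]
By \eqref{lagrange}, the bracket equals $\delta_j$ at $w^*$. Hence all limit points of $Z(X(t))/t$ are $-\frac12c^2(\delta_j+O(\epsilon))$. By part (i) and Remark~\ref{persist}, $u_i(X(t))/t\to0$ for $i\in I$, so the same is true of the limit points of $u_j(X(t))/t$.

In both cases we conclude by multiplying by $\kappa_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{price}}
\begin{proof}
Since $V_1\ge0$, Lemmas~\ref{drift}(i) and \ref{V1} give $\limsup_TT^{-1}\sum_{t<T}F(X(t))\le Cc$. The first assertion follows from \eqref{F-quadratic}.

If $\pi\in\BB$, then $p^*=\pi$, and the first term on the right of \eqref{drift-H} is $-c(p-\pi)^\top A_\theta(p-\pi)$. By Theorem~\ref{main}(i) and Remark~\ref{persist}, $\HH(w^*,X(T))=o(T)$. So the time average of \eqref{drift-H} tends to zero. We divide by $c^2$ and apply \eqref{average} to the term $w^*\cdot q(w)$.
\end{proof}

\section{Generic Beliefs}\label{genericity}

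We begin with two observations. First, $q_j(w^*)=\kappa_jQ(b_j)$, where
\[
Q(b)=\E\Big[\big((b-p^*)^\top A_\vartheta(w^*)(R-p^*)\big)^2\Big].
\]
On the hyperplane $\{\sum_kb_k=1\}$, the polynomial $Q$ has degree exactly two. Indeed, it is a quadratic form in $b-p^*$, and it is positive at any point $b\ne p^*$ of the support of $R$, because $A_\vartheta$ is positive definite. The second observation is the following.

\begin{lem}\label{minimal}
Let $w^*$ be a minimizer of $\Psi$ on $P$ whose support $I$ is minimal under inclusion among minimizers. Then no other minimizer is supported in $I$.
\end{lem}

\begin{proof}
Suppose $w$ is another one. By convexity, $\Psi$ is constant on the segment from $w^*$ to $w$. It is real analytic along the line through these points, as long as the line stays in $\Delta_N$, so it is constant on that whole chord. The chord lies in $P$, and its endpoints have support strictly smaller than $I$. This contradicts minimality.
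\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
For nonempty $J\subset\{1,\dots,N\}$, a superscript $J$ refers to the market formed by the traders in $J$. The objects of that market depend only on $(b_i)_{i\in J}$. We discard three null sets.

First, we may assume that $\pi\notin\BB^J$ whenever $|J|<K$. Indeed, for such $J$ the vectors $b_i-\pi$, $i\in J$, are linearly independent for almost all beliefs. By Carath\'eodory's theorem, $\pi\in\BB^J$ then implies that $(b_i)_{i\in J}$ spans $\R^K$.

Second, suppose that $\pi\notin\BB^J$ and $j\notin J$. The vector $(\pi_k/p_k^{*,J})_k$ is not constant, so the equation $\sum_k\pi_kb_{jk}/p_k^{*,J}=1$ holds only for a null set of $b_j$. By Fubini's theorem we may assume that it fails for all such $J$ and $j$.

Third, suppose that $\pi\in\BB^J$, that $\Psi^J$ has a unique minimizer, that this minimizer has support $J$, and that $j\notin J$. Then $Q^J$ and $\lambda^J$ are determined by $(b_i)_{i\in J}$. As $Q^J$ has degree two, the equation $\kappa_jQ^J(b_j)=\lambda^J\cdot b_j$ holds only for a null set of $b_j$. The conditions involved are semialgebraic, hence measurable. So we may assume that this equation fails for all such $J$ and $j$.

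Now choose $w^*$ as in Lemma~\ref{minimal}. Then $p^{*,I}=p^*$, and $w^*$ is the unique minimizer of $\Psi^I$. If $\pi\notin\BB$, the second condition with $J=I$ gives $\gamma_j>0$ for all $j\notin I$. Every point of $P$ is then supported in $I$, and Assumption~\ref{as2} holds.

If $\pi\in\BB$, then $(b_i)_{i\in I}$ spans $\R^K$. For $j\notin I$ write $b_j=\sum_{i\in I}\nu_ib_i$. The point $w^*+s(e_j-\sum_i\nu_ie_i)$ lies in $P$ for small $s>0$, so $\delta_j\ge0$. The third condition gives $\delta_j>0$. For $w\in P$, \eqref{convex} and \eqref{lagrange} yield
\begin{equation}\label{dual}
\Psi(w)-\Psi(w^*)\ge\sum_i(w_i-w_i^*)\big(q_i(w^*)-\lambda\cdot b_i\big)=\sum_{j\notin I}w_j\delta_j .
\end{equation}
So every minimizer is supported in $I$, and Assumption~\ref{as2} holds again.

It remains to bound $|I|$ under Assumption~\ref{as2}. Let $d$ be supported in $I$. In the prediction market, $\sum_id_ib_i=0$ implies that $w^*+sd$ is a minimizer for small $|s|$, so $d=0$. Thus $(b_i)_{i\in I}$ is linearly independent and $|I|\le K$.

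In the stock market, $\sum_id_ib_ib_i^\top=0$ implies $\sum_id_ib_i=0$ and $M(w^*+sd)=M(w^*)$, so again $d=0$. Thus the symmetric matrices $b_ib_i^\top$, $i\in I$, are linearly independent. On the hyperplane $\{\sum_kb_k=1\}$ we can write $Q(b)-\lambda\cdot b=b^\top Gb$ with $G$ symmetric and nonzero. By \eqref{lagrange} all these matrices are orthogonal to $G$, which gives $|I|\le\frac12K(K+1)-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{delaunay}]
Here $q_j=\|b_j-\pi\|_\pi^2$ on $P$. By the preceding proof, for almost all beliefs $(b_i)_{i\in I}$ is a basis of $\R^K$. The function $\|b-\pi\|_\pi^2-\lambda\cdot b$ vanishes at these beliefs and is positive at all others. On the hyperplane $\{\sum_kb_k=1\}$ it has the form $\|b-o\|_\pi^2-\varrho^2$. So $I$ spans a Delaunay simplex, and this simplex contains $\pi=\sum_iw_i^*b_i$.

Conversely, take any Delaunay simplex containing $\pi$. Its sphere provides a vector $\lambda$ for which the barycentric coordinates of $\pi$ satisfy \eqref{lagrange}, with all $\delta_j>0$. By \eqref{dual} these coordinates minimize $\Psi$, so they equal $w^*$. Theorem~\ref{main} completes the proof.
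\end{proof}

\section{Two Assets}\label{two-assets}

In this section $K=2$, $\kappa_i\equiv1$, and $c\in(0,1)$ is fixed. We identify $b_i$, $p$ and $R$ with their first coordinates. Put
\[
\rho=\frac{\sum_lx_l(b_l-p)^2}{p(1-p)}\in[0,1),\qquad \hat c=\frac c{1-\theta\rho},\qquad \mu_i=p+\hat c\,(b_i-p).
\]
Since $0\le\theta\le1-c$, we have
\begin{equation}\label{chat}
\hat c\ge c,\qquad 1-\hat c\ge(1-c)(1-\rho)>0 .
\end{equation}
Inverting the $2\times2$ matrix in \eqref{dynamics} gives
\begin{equation}\label{scalar}
\frac{x_i'}{x_i}=1+\hat c\,\frac{(b_i-p)(R-p)}{p(1-p)}=\mu_i\frac Rp+(1-\mu_i)\frac{1-R}{1-p}.
\end{equation}
Both $p$ and $\mu_i$ lie in $[b_1,b_N]$, so this ratio stays between two positive constants. For $i<N$ define
\[
U_i(x)=\frac{\log x_{i+1}-\log x_i}{b_{i+1}-b_i}.
\]
These functions have bounded increments, and $\LL U_i$ extends continuously to $\Delta_N$.

\begin{lem}\label{concave}
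There are constants $C_0\ge0$ and $\eta_0>0$ such that for all $l<i<N$:
\begin{enumerate}[label=(\roman*)]
\item $U_l(X(t))-U_i(X(t))\ge-C_0$ for all $t$.
\item Almost surely, $U_l(X(t))-U_i(X(t))\ge2\eta_0t$ for all large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The increment of $U_i$ is the difference quotient on $[b_i,b_{i+1}]$ of the function
\[
b\mapsto\log\Big(1+\hat c\,\frac{(b-p)(R-p)}{p(1-p)}\Big).
\]
On $[b_1,b_N]$ its second derivative is at most $-m(R-p)^2$, for a constant $m>0$. So each increment of $U_l-U_i$ is at least a positive constant times $(R-p)^2$. This gives (i), with $C_0$ depending on $X(0)$. Since $\E(R-p)^2\ge\operatorname{Var}R>0$, Lemma~\ref{drift}(i) gives (ii).
\end{proof}

Let $\mathcal M_i=\{x\in\Delta_N:x_l=0\text{ for all }l<i\}$. The next lemma carries a sign from one vertex to an entire face.

\begin{lem}\label{sign}
Let $j\in\{i,i+1\}$. If $\LL U_i(e_j)<0$, then $\LL U_i<0$ on $\mathcal M_j$.
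\end{lem}

\begin{proof}
By \eqref{scalar},
\[
\LL U_i=\hat c\int_0^1\phi\big((1-s)\mu_i+s\mu_{i+1},p\big)\,ds,\qquad
\phi(\mu,p)=\E\,\frac{R-p}{\mu R(1-p)+(1-\mu)(1-R)p}.
\]
Put $h=R(1-p)/((1-R)p)\in[0,\infty]$. The fraction equals $(h-1)/(\mu h+1-\mu)$, read as $1/\mu$ when $h=\infty$. It is increasing in $h$ and nonincreasing in $\mu$, and $h$ is nonincreasing in $p$. So the integral is nonincreasing in each of $p$, $\mu_i$ and $\mu_{i+1}$. It therefore suffices to show that each of these three quantities attains its minimum over $\mathcal M_j$ at $e_j$, where $\hat c=c$.

On $\mathcal M_j$ we have $p\ge b_j$ and $\mu_j=b_j+(1-\hat c)(p-b_j)\ge b_j$, with equality at $e_j$. If $j=i$, the third quantity is
\[
\mu_{i+1}=\mu_i+\hat c\,(b_{i+1}-b_i)\ge b_i+c(b_{i+1}-b_i),
\]
as required. If $j=i+1$, then $\sum_lx_l(b_l-b_{i+1})(1-b_l)\ge0$, which is equivalent to $1-\rho\ge b_{i+1}/p$. By \eqref{chat},
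\[
\mu_i-b_i=(1-\hat c)(p-b_i)\ge(1-c)\frac{b_{i+1}}p(p-b_i)\ge(1-c)(b_{i+1}-b_i),
\]
and the right side is the value at $e_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Exchanging the two assets reverses the order of the traders, so each claim needs to be checked on one side only. Note that
\[
(b_{i+1}-b_i)\LL U_i(e_i)=r(i+1\,|\,i),\qquad (b_{i+1}-b_i)\LL U_i(e_{i+1})=-r(i\,|\,i+1).
\]

(i) Suppose that $r(i+1\,|\,i)<0$. By Lemma~\ref{sign} there is $\eta\in(0,\eta_0)$ such that $\LL U_i\le-\eta$ on a neighborhood of $\mathcal M_i$. If $t$ is large and $U_i(X(t))>-\eta t$, then Lemma~\ref{concave}(ii) gives $U_l(X(t))\ge\eta_0t$ for all $l<i$. Since $x_l\le\exp(-(b_{l+1}-b_l)U_l(x))$, the state $X(t)$ then lies in that neighborhood. By Lemma~\ref{drift}(ii), $\limsup_tU_i(X(t))/t\le-\eta$. As $x_{i+1}\le\exp((b_{i+1}-b_i)U_i(x))$, trader $i+1$ vanishes.

(ii) Suppose that $i<N$ and $r(i\,|\,i+1)>0$. By Lemma~\ref{sign}, $\LL U_i\le-\eta$ on a neighborhood of $\mathcal M_{i+1}$, for some $\eta>0$. By Lemma~\ref{concave}(i), $X(t)$ lies in this neighborhood whenever $U_i(X(t))$ exceeds a large constant. Lemma~\ref{drift}(iii) gives $\sup_t\E e^{\beta U_i(X(t))}<\infty$ for all small $\beta\in(0,1)$.

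For $l>i$, Lemma~\ref{concave}(i) also gives $\log(X_l(t)/X_i(t))\le\max(U_i(X(t))+C_0,0)$. Hence $\sup_t\E[(X_l(t)/X_i(t))^\beta]<\infty$. By symmetry the same holds for $l<i$. Since $x_i^{-\beta}\le\sum_l(x_l/x_i)^\beta$, trader $i$ persists.

(iii) Suppose that $l$ and $i+1$ both persist, where $l<i$. All shares are at most $1$, so Remark~\ref{persist} gives $U_l(X(t))\le o(t)$ and $U_i(X(t))\ge-o(t)$. This contradicts Lemma~\ref{concave}(ii).
\end{proof}

\section{Examples}\label{examples}

In all three examples the assets are equally likely Arrow securities and $\kappa_i\equiv1$.

\subsection{The Most Accurate Trader Can Vanish}
Consider the prediction market with $K=3$. Use coordinates centered at $\pi$ that are orthonormal for $\|\cdot\|_\pi$, and for small $s>0$ take
\[
b_1=s(-6,-1),\qquad b_2=s(6,-1),\qquad b_3=s(0,17),\qquad b_4=s(0,-4).
\]
The triangle $b_1b_2b_3$ contains the origin in its interior. Its circumscribed circle has center $s(0,7)$ and radius $10s$, and $b_4$ lies at distance $11s$ from that center. By \eqref{dual}, Assumption~\ref{as2} holds with $I=\{1,2,3\}$ and $\delta_4=21s^2$. So for small $c$ trader $4$ vanishes, at a rate close to $\frac{21}2c^2s^2$.

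Yet $\KL(\pi\,|\,b)=\frac12\|b-\pi\|_\pi^2+O(s^3)$ for these beliefs. Thus $b_4$ is the most accurate of them, and trader $4$ would take the whole market at $c=1$.

\subsection{Five Survivors with Three Assets}
Consider the stock market with $K=3$, and let $b_1,\dots,b_5$ be the consecutive vertices of a small regular pentagon centered at $\pi$. For $w\in P$, let $m_1,m_2$ be the eigenvalues of $M(w)$ on the plane $\{\sum_ku_k=0\}$. Then
\[
\Psi(w)=\frac1{1-3m_1}+\frac1{1-3m_2},
\]
and $m_1+m_2$ is the squared radius of the pentagon. So $\Psi$ is smallest when $m_1=m_2$. With $\omega$ the first primitive fifth root of unity, $w\in P$ means $\sum_jw_j\omega^j=0$, and $m_1=m_2$ means $\sum_jw_j\omega^{2j}=0$. The uniform vector is the only probability vector satisfying both, so it is the unique minimizer.

Now perturb the beliefs slightly. They span $\R^3$, so $P$ still contains a point close to the uniform vector. By compactness, all minimizers are close to that vector, and in particular they have full support. By Lemma~\ref{minimal} the minimizer is unique. Thus Assumption~\ref{as2} holds with $|I|=5$ on an open set of beliefs, and all five traders persist for small $c$. This attains the bound of Theorem~\ref{generic}.

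\subsection{Large Fractions}
\begin{proof}[Proof of Theorem~\ref{luck}]
Take
\[
b_1=\tfrac19(4,1,2,2),\quad b_2=\tfrac19(1,4,2,2),\quad b_3=\tfrac19(2,2,4,1),\quad b_4=\tfrac19(2,2,1,4),
\]
and let $\tau=(1-c)/c$. On outcome $k$, the share $x_i$ is multiplied by $(c/p_k)(b_{ik}+\tau p_k)$. For $j=3,4$ let
\[
Z_j=\log x_j-\tfrac12\log x_1-\tfrac12\log x_2 .
\]
Then $x_j\le e^{Z_j}$, the increments of $Z_j$ are bounded, and they extend continuously to $\Delta_4$. We need two facts.

First, $\prod_kb_{ik}$ does not depend on $i$, so
\[
\LL Z_j=\frac\tau4\sum_kp_k\Big(\frac1{b_{jk}}-\frac1{2b_{1k}}-\frac1{2b_{2k}}\Big)+O(\tau^2).
\]
On the edge $\{x_3=x_4=0\}$ we have $p_1+p_2=\frac59$ and $p_3=p_4=\frac29$. The sum is then $-\frac58-\frac12+1=-\frac18$. So for $c$ close to $1$ there are $\eta,B>0$ such that $\LL Z_3,\LL Z_4\le-\eta$ whenever $x_3,x_4\le e^{-B}$.

Second, each outcome $k\in\{1,2\}$ lowers both $Z_3$ and $Z_4$ by at least a positive constant, because
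\[
(\tfrac49+\tau p_k)(\tfrac19+\tau p_k)-(\tfrac29+\tau p_k)^2=\tfrac19\tau p_k\ge\tfrac1{81}\tau .
\]

Let $B'>0$. By the second fact, from any $X(0)$ the chain reaches $\{Z_3,Z_4\le-B-B'\}$ with positive probability. Restart the chain there. By Azuma's inequality, if $B'$ is large, then with positive probability the martingale parts of both $Z_j(X(t))$ stay below $B'+\eta t/2$ for all $t$. On this event, induction and the first fact give $Z_j(X(t))\le-B-\eta t/2$ for all $t$. Hence $X_3(t)+X_4(t)\to0$ with positive probability.

By symmetry the same holds for the pair $\{1,2\}$. The two facts are strict inequalities on compact sets, so for fixed $c$ they remain true for all nearby beliefs.
\end{proof}

These four beliefs are linearly independent and have average $\pi$. Thus $P$ is a single point with full support, and by Theorem~\ref{main} all four traders persist when $c$ is small.

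\end{document}
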